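# A direct proof of LUR renormability under fully closed maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manev proved that if $\pi:X\to Y$ is a fully closed map of compacta, and $C(Y)$ and all the spaces $C(\pi^{-1}(y))$ have equivalent pointwise lower semicontinuous LUR norms, then so does $C(X)$. We give a short proof that builds the norm from two explicit sequences of convex functions. It uses no renorming theorem, no structure theory of fully closed maps, and no extension of functions from the fibres.

## 1. Introduction

Compact spaces are Hausdorff and functions are real valued. We write $\|\cdot\|$ for the supremum norm and $\tau_p$ for the topology of pointwise convergence, and "lsc" means lower semicontinuous.

A norm $p$ is *locally uniformly rotund* (LUR) if $p(f_n)=p(f)=1$ and $p(\frac{f+f_n}2)\to1$ imply $p(f_n-f)\to0$. A continuous surjection $\pi:X\to Y$ of compact spaces is *fully closed* if $\pi(A)\cap\pi(A')$ is finite for all disjoint closed sets $A,A'\subset X$.

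**Theorem** (Manev [5]). *Let $\pi:X\to Y$ be a fully closed map of compact spaces. Suppose that $C(Y)$ and every $C(\pi^{-1}(y))$, $y\in Y$, admit equivalent $\tau_p$-lsc LUR norms. Then $C(X)$ admits an equivalent $\tau_p$-lsc LUR norm.*

### Previous work

Gul'ko, Ivanov, Shulikina and Troyanski [4] proved the case where $Y$ and the fibres are metrizable. The later paper [6] treats certain inverse limits with metrizable fibres, using the Moltó–Orihuela–Troyanski characterization of LUR renormability.

The only proof of the general theorem that I know is Manev's; comparisons here refer to the arXiv version of [5]. It has three stages.

1. Fedorchuk's theory of auxiliary quotients of $X$ is used to extend functions from finitely many fibres so that they are constant on each of the other fibres. A series argument and the open mapping theorem then identify $C(X)/C(Y)$ with a $c_0$-sum.
2. The LUR renorming theorem for $c_0$-sums [7, Chapter 5] is quoted.
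3. The three-space theorem of Godefroy, Troyanski, Whitfield and Zizler [3] is quoted.

Both quoted theorems are needed in refined forms that keep track of lower semicontinuity.

### What is new

The contribution is the proof. The first stage disappears, because an elementary distance estimate is enough. Each of the two quoted theorems is replaced by one formula, (3) and (4) below, with a short direct verification. Lower semicontinuity can be read off from the formulas.

The simplification comes from Lemma 1, which turns countably many convex functions into a norm *even if they are unbounded on the unit ball*. This lets us take a plain sum over all the fibres. We therefore need no Day-type norm, no suprema over finite sets of fibres, and no countable decompositions or slices.

The tools are the Hahn–Banach and Baire theorems, Urysohn's lemma, and partitions of unity. The last of these also gives the classical Bartle–Graves selection, whose short proof is included in the appendix.

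### Borrowed ideas

Treating $C(Y)$ and the fibres separately follows [5]. The use of a Bartle–Graves selection comes from [3]. Choosing an almost maximizing index at a midpoint is the device behind Deville's lemma [2, Lemma VII.1.1]. Summing squares of Minkowski functionals is standard; see [8]. Sums of truncated functions are familiar from smooth renormings of $c_0$. Lemma 2(a) is due to [4], and Lemma 2(b) is classical (see [6, Proposition 2.1]). Both are proved below.

## 2. From convex functions to a norm

The *gap* of a convex function $\varphi$ is
$$\Delta\varphi(f,g)=\varphi(f)+\varphi(g)-2\varphi\Big(\frac{f+g}2\Big)\ge0 .$$
It is additive in $\varphi$, so the gap of a sum of convex functions dominates the gap of each summand.

For a seminorm $p$, write $\Delta p^2$ for the gap of $p^2$. The triangle inequality gives
$$\Delta p^2(f,g)\ge\tfrac12\big(p(f)-p(g)\big)^2. \tag{1}$$
Hence
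$$\Delta p^2(f,f_n)\to0\iff p(f_n)\to p(f)\ \text{ and }\ p\Big(\frac{f+f_n}2\Big)\to p(f). \tag{2}$$
By normalizing, we see that a norm $p$ is LUR if and only if $\Delta p^2(f,f_n)\to0$ always implies $p(f_n-f)\to0$.

Call a function $\varphi:C(X)\to\mathbb R$ *admissible* if it is even, convex and $\tau_p$-lsc.

**Lemma 1.** *For every countable family $\Phi$ of admissible functions there is an equivalent $\tau_p$-lsc norm $\nu\ge\|\cdot\|$ on $C(X)$ such that*
$$\Delta\nu^2(f,f_n)\to0\quad\Longrightarrow\quad\Delta\varphi(f,f_n)\to0\ \text{ for every }\varphi\in\Phi .$$

*Proof.* Let $\varphi\in\Phi$ and let $r>\varphi(0)=\min\varphi$ be rational. The set $\{\varphi\le r\}$ is convex, symmetric and $\tau_p$-closed. It is absorbing, because $\varphi$ is continuous on lines, so by Baire's theorem it is a norm neighbourhood of $0$. Its Minkowski functional $m$ is therefore a bounded $\tau_p$-lsc seminorm. By continuity on lines again,
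$$\varphi(f)\le r\iff m(f)\le1,\qquad\qquad\varphi(f)<r\ \Longrightarrow\ m(f)<1 .$$
Enumerate these seminorms, for all $\varphi$ and $r$, as $m_1,m_2,\dots$. Choose $c_i>0$ with $c_im_i^2\le2^{-i}\|\cdot\|^2$, and define an equivalent $\tau_p$-lsc norm by
$$\nu^2=\|\cdot\|^2+\sum_ic_im_i^2 .$$

Suppose $\Delta\nu^2(f,f_n)\to0$, and let $(u_n)$ be either $(f_n)$ or $(\frac{f+f_n}2)$. By (2), $m_i(u_n)\to m_i(f)$ for every $i$. Take $\varphi,r,m$ as above.

- If $\varphi(f)<r$, then $m(f)<1$, so $\varphi(u_n)\le r$ for large $n$.
- If $\varphi(f)>r$, then $m(f)>1$, so $\varphi(u_n)>r$ for large $n$.

Since $r$ is an arbitrary rational above $\min\varphi$, we get $\varphi(u_n)\to\varphi(f)$. This holds for both choices of $(u_n)$, so $\Delta\varphi(f,f_n)\to0$. ∎

## 3. The base and the fibres

Assume the hypotheses of the theorem, and put $X_y=\pi^{-1}(y)$. Let $|\cdot|_*$ and $|\cdot|_y$ be the given norms on $C(Y)$ and $C(X_y)$, each scaled to be at most the supremum norm. Choose a point $x_y\in X_y$ for every $y$, and put
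$$T_yf=f|_{X_y}-f(x_y)\in C(X_y),\qquad Z=\{u\circ\pi:u\in C(Y)\}.$$
Then $Z$ is a closed subspace of $C(X)$, isometric to $C(Y)$.

**Lemma 2.** *Let $f\in C(X)$.*

(a) *For every $\varepsilon>0$, the set $\{y:\|T_yf\|\ge\varepsilon\}$ is finite.*

(b) $\operatorname{dist}(f,Z)\le\sup_y\|T_yf\|$.

*Proof.* (a) Put $\delta=\varepsilon/2$. If $\|T_yf\|\ge\varepsilon$, then $[\min_{X_y}f,\max_{X_y}f]$ contains $[j\delta,(j+1)\delta]$ for some integer $j$. Thus
$$y\in\pi(\{f\le j\delta\})\cap\pi(\{f\ge(j+1)\delta\}).$$
These intersections are finite because $\pi$ is fully closed. Only finitely many are nonempty because $f$ is bounded.

(b) Let $r>\sup_y\|T_yf\|$. The set $U_y=Y\setminus\pi(\{x:|f(x)-f(x_y)|\ge r\})$ is an open neighbourhood of $y$. Take a partition of unity $(\lambda_i)$ subordinate to a finite subcover $(U_{y_i})$, and put $u=\sum_if(x_{y_i})\lambda_i$. If $\lambda_i(\pi(x))>0$, then $|f(x)-f(x_{y_i})|<r$. Hence $\|f-u\circ\pi\|\le r$. ∎

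**The seminorm $N$.** Let $M$ be the set of finitely supported $\mu:Y\to\mathbb R$ such that $|\sum_y\mu(y)u(y)|\le|u|_*$ for all $u\in C(Y)$. Testing on a function $u$ with $\|u\|\le1$ and $u=\operatorname{sign}\mu$ on the support of $\mu$ gives $\sum_y|\mu(y)|\le1$. Therefore
$$N(f)=\sup_{\mu\in M}\Big|\sum_y\mu(y)f(x_y)\Big|$$
is a $\tau_p$-lsc seminorm on $C(X)$ with $N\le\|\cdot\|$. The unit ball of $|\cdot|_*$ is $\tau_p$-closed, so Hahn–Banach separation in $(C(Y),\tau_p)$ gives $N(u\circ\pi)=|u|_*$. Thus $N$ restricts to an equivalent LUR norm on $Z$.

**The map $S$.** By the Bartle–Graves theorem (see the appendix), the quotient map $q:C(X)\to C(X)/Z$ has an odd continuous right inverse $b$ that is bounded on bounded sets. Put $S=b\circ q$. This map need not be linear, but it is odd, it is bounded on bounded sets, and
$$f-Sf\in Z,\qquad\qquad\operatorname{dist}(g_k-f,Z)\to0\ \Longrightarrow\ Sg_k\to Sf .$$

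## 4. Proof of the theorem

We control the two parts of $f=Sf+(f-Sf)$ by two sequences of admissible functions.

### The first sequence

Put $P_y(f)=\|T_yf\|^2+|T_yf|_y^2$. With $t^+=\max(t,0)$, define for $k\ge1$
$$\boxed{\,D_k(f)=\sum_{y\in Y}\big(kP_y(f)-1\big)^+\,}\tag{3}$$
Since $P_y(f)\le2\|T_yf\|^2$, Lemma 2(a) shows that only finitely many terms are nonzero for each $f$. The terms are nonnegative and admissible, so $D_k$ is admissible, being the supremum of its finite partial sums.

**Lemma 3.** *If $f,g_1,g_2,\ldots\in C(X)$ and $\sup_k\Delta D_k(f,g_k)<\infty$, then $Sg_k\to Sf$.*

*Proof.* For $t\ge0$ we have $t-1\le(t-1)^+\le t$. Hence $\Delta D_k\ge k\,\Delta P_y-2$ for every $y$, and so
$$\sup_y\Delta P_y(f,g_k)\to0 .$$
Since $|\cdot|_y$ is LUR, it follows that $T_yg_k\to T_yf$ for each $y$. By (1), it also follows that
$$\delta_k:=\sup_y\big|\,\|T_yg_k\|-\|T_yf\|\,\big|\to0 .$$
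Let $\varepsilon>0$. On the finite set $\{y:\|T_yf\|\ge\varepsilon\}$, the convergence $\|T_y(g_k-f)\|\to0$ is uniform. Off this set, $\|T_y(g_k-f)\|\le2\varepsilon+\delta_k$. Thus $\sup_y\|T_y(g_k-f)\|\to0$. By Lemma 2(b), $\operatorname{dist}(g_k-f,Z)\to0$, so $Sg_k\to Sf$. ∎

### The second sequence

The natural function $N(f-Sf)^2$ need not be convex. We replace $Sf$ by $Sg$, let $g$ vary, and charge the penalty $\Delta D_k(f,g)$. Let $B$ be the closed unit ball of $\|\cdot\|$ in $C(X)$, and define
$$\boxed{\,F_k=\sup_{g\in B}F_{k,g},\qquad F_{k,g}(f)=N(f-Sg)^2+D_k(f)-\Delta D_k(f,g)\,}\tag{4}$$
The supremum is finite because $S(B)$ is bounded and $\Delta D_k\ge0$. It is even because $F_{k,-g}(-f)=F_{k,g}(f)$. Expanding the gap gives
$$F_{k,g}(f)=N(f-Sg)^2+2D_k\Big(\frac{f+g}2\Big)-D_k(g), \tag{5}$$
which is convex and $\tau_p$-lsc in $f$. So $F_k$ is admissible.

### The norm is LUR

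Let $\nu$ be the equivalent $\tau_p$-lsc norm that Lemma 1 gives for the family $\{D_k,F_k:k\ge1\}$. Suppose that $\nu(f)=\nu(f_n)=1$ and $\nu(\frac{f+f_n}2)\to1$. Then $f,f_n\in B$ and $\Delta\nu^2(f,f_n)\to0$.

These hypotheses pass to subsequences, so it suffices to show that some subsequence of $(f_n)$ converges to $f$. By Lemma 1 we may pass to a subsequence, written $(f_k)$, such that
$$\Delta D_k(f,f_k)\le1\quad\text{and}\quad\Delta F_k(f,f_k)\le1/k\qquad\text{for all }k.$$
Lemma 3 gives $Sf_k\to Sf$.

Put $h_k=\frac{f+f_k}2$, and choose $g_k\in B$ with $F_{k,g_k}(h_k)\ge F_k(h_k)-1/k$. Then
$$
\begin{aligned}
\frac3k\ \ge\ \Delta F_k(f,f_k)+\frac2k\ &\ge\ F_k(f)+F_{k,g_k}(f_k)-2F_{k,g_k}(h_k)\\
&=\ \big[F_k(f)-F_{k,g_k}(f)\big]+\Delta F_{k,g_k}(f,f_k).
\end{aligned}
$$
The two terms on the last line are nonnegative, so each is at most $3/k$.

*The first term.* Since $f\in B$, we have $F_k(f)\ge F_{k,f}(f)\ge D_k(f)$. Hence $F_{k,g_k}(f)\ge D_k(f)-3/k$, which by (4) says
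$$\Delta D_k(f,g_k)\le N(f-Sg_k)^2+3/k .$$
The right side is bounded, so Lemma 3 gives $Sg_k\to Sf$.

*The second term.* The gap of the sum (5) dominates the gap of its first summand, so
$$\Delta N^2(f-Sg_k,\ f_k-Sg_k)\le3/k. \tag{6}$$

Put $z=f-Sf$ and $z_k=f_k-Sf_k$; these lie in $Z$. Both $Sg_k$ and $Sf_k$ tend to $Sf$, so the two arguments in (6) differ from $z$ and $z_k$, respectively, by vectors tending to $0$ in norm. All these sequences are bounded, and $N^2$ is uniformly continuous on bounded sets. Therefore $\Delta N^2(z,z_k)\to0$.

Since $N$ is an equivalent LUR norm on $Z$, we get $z_k\to z$. Finally,
$$f_k=z_k+Sf_k\ \longrightarrow\ z+Sf=f .$$
Thus $\nu$ is LUR, and the theorem is proved. ∎

## Appendix: the Bartle–Graves selection

For completeness we give the standard proof of the form of [1] used above.

*Let $Z$ be a closed subspace of a Banach space $E$, with quotient map $q$. There is an odd continuous map $b:E/Z\to E$ with $q(b(v))=v$ and $\|b(v)\|\le\|v\|+3$ for all $v$.*

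*Proof.* Fix $j\ge1$. On the metric space $E/Z$, take a locally finite partition of unity $(\lambda_i)$ such that $\lambda_i$ vanishes outside the ball of radius $2^{-j}$ about some point $v_i$. Choose $a_i\in E$ with $qa_i=v_i$ and $\|a_i\|\le\|v_i\|+2^{-j}$. Then $b_j(v)=\sum_i\lambda_i(v)a_i$ is continuous, and
$$\|v-qb_j(v)\|\le2^{-j},\qquad\|b_j(v)\|\le\|v\|+2^{1-j}.$$
Put $w_0=v$ and $w_j=w_{j-1}-qb_j(w_{j-1})$. Each $w_j$ depends continuously on $v$, and $\|w_j\|\le2^{-j}$ for $j\ge1$.

Let $b(v)=\sum_{j\ge1}b_j(w_{j-1})$. The first term has norm at most $\|v\|+1$, and for $j\ge2$ the $j$-th term has norm at most $2^{2-j}$. So $b$ is continuous and satisfies the stated bound, and $qb(v)=\sum_j(w_{j-1}-w_j)=v$. To make $b$ odd, replace it by $\frac12(b(v)-b(-v))$. ∎
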